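\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper]{geometry}
\newcommand{\qed}{\unskip\nobreak\hfill\mbox{ $\Box$}\par}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\D}{\partial}
\newcommand{\bv}[1]{{\mathbf #1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the irreducibility of\\
non-resonant A-hypergeometric systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Gel'fand, Kapranov and Zelevinsky, non-resonance of an
A-hypergeometric system implies its irreducibility. We derive this directly
from the commutation rules for differential operators, using only linear
algebra.
\end{abstract}

\section{Introduction}
Let $\bv a_1,\ldots,\bv a_N$ be vectors which generate the group $\Z^r$, let
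$A=(a_{ij})$ be the $r\times N$ matrix with these columns, and let
$\alpha\in\C^r$. We use variables $v_1,\ldots,v_N$ and write
$\D_j=\D/\D v_j$ and $\theta_j=v_j\D_j$. For $i=1,\ldots,r$ and for
$\bv l\in\Z^N$ with $A\bv l=0$ put
$$Z_i=\sum_{j=1}^Na_{ij}\theta_j,\qquad
\Box_{\bv l}=\prod_{l_j>0}\D_j^{l_j}-\prod_{l_j<0}\D_j^{-l_j}.$$
The equations $(Z_i-\alpha_i)\Phi=0$ and $\Box_{\bv l}\Phi=0$ make up the
{\it A-hypergeometric system} $H_A(\alpha)$. One usually asks that the
$\bv a_j$ lie in an affine hyperplane which misses the origin. We shall not
need this condition.

Put $K=\C(v_1,\ldots,v_N)$. The operators $Z_i-\alpha_i$ and $\Box_{\bv l}$
generate a left ideal ${\cal H}_A(\alpha)$ of the ring
$K[\D]=K[\D_1,\ldots,\D_N]$. The system is {\it irreducible} when the
$K[\D]$-module $K[\D]/{\cal H}_A(\alpha)$ has no proper non-zero submodule.

The cone $C(A)\subset\R^r$ spanned by the $\bv a_j$ is cut out by
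inequalities $f(\bv x)\ge0$, one for each face of codimension one. We scale
these linear forms so that $f(\Z^r)=\Z$ and collect them in a finite set
${\cal F}$. The system is {\it non-resonant} when
$$f(\alpha)\notin\Z\quad\mbox{for all }f\in{\cal F}.$$
For real $\alpha$ this says that $\alpha+\Z^r$ avoids the boundary of $C(A)$.
For complex $\alpha$ the faces are, as usual, replaced by their complex spans.
See \cite[Section 1]{AS} and \cite[Section 1]{SW2}. The following result goes
back to Gel'fand, Kapranov and Zelevinsky \cite[Thm 2.11]{GKZ}.

\begin{theorem}[GKZ]\label{main}
Every non-resonant system $H_A(\alpha)$ is irreducible.
\end{theorem}

Their argument rests on perverse sheaves. Beukers \cite{beukers} gave a more
elementary one, which combines regular triangulations, logarithmic series
solutions, Adolphson's rank formula, local monodromy and a theorem of
Matusevich \cite[Thm 2.7]{mat}. He also proved a converse, which we do not
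discuss. Proofs for general $A$ were given by Saito \cite{saito2}, through the
ring of differential operators on a toric variety, and by Schulze and Walther
\cite{SW2}. The latter is brief, but it relies on Kashiwara's equivalence and
on a description of the system as the Fourier transform of a direct image,
obtained in \cite{SW1} from Euler--Koszul homology.

Our aim is a proof which uses no earlier result on hypergeometric systems or
D-modules, and in which solutions play no role. Like those of \cite{saito2}
and \cite{SW2}, it gives the stronger statement for polynomial coefficients.
Let $W\subset K[\D]$ be the ring of operators with coefficients in
$\C[v_1,\ldots,v_N]$, and let $I$ be the left ideal of $W$ generated by the
$Z_i-\alpha_i$ and the $\Box_{\bv l}$.

\begin{theorem}\label{weyl}
If $H_A(\alpha)$ is non-resonant, then every left ideal $J$ of $W$ which
strictly contains $I$ contains $1$.
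\end{theorem}

In Section \ref{cancel} we show that a left factor $\D_i$ can be cancelled
modulo any left ideal containing $I$. This is the only use of non-resonance.
In Section \ref{proofs} we take finite differences to find a monomial in
$\D_1,\ldots,\D_N$ inside $J$, and then cancel it.

Several ingredients have been used before. The homogeneity operator attached
to a face of $C(A)$ is the tool in Beukers' proof \cite[Section 2]{beukers} of
Dwork's contiguity theorem \cite[Thm 6.9.1]{dwork}, and Lemma \ref{injective}
below is a relative of that theorem. The passage from homogeneous operators to
polynomials in the $\theta_j$ occurs in \cite{mat} and \cite{saito1}. Saito
\cite[Section 5.2]{saito1} used box operators to take differences of such
polynomials when he determined the endomorphisms of $W/I$. Lowering a degree
in this way is also the idea behind Kashiwara's equivalence. What we add is
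the direct proof of Lemma \ref{injective} for all quotients of $W/I$ at once,
and the observation that with this lemma the difference calculation alone
gives irreducibility.

\section{Cancellation}\label{cancel}
Exponents $\bv u,\bv w,\bv n,\bv s$ always lie in $\Z_{\ge0}^N$, and $\equiv$
denotes congruence modulo $I$. The monomials $v^{\bv u}\D^{\bv w}$, in
multi-index notation, form a $\C$-basis of $W$. For any polynomial $p$ in
$\theta=(\theta_1,\ldots,\theta_N)$ we have the rules
\begin{align}
\D^{\bv u}p(\theta)&=p(\theta+\bv u)\,\D^{\bv u},\label{shift}\\
Z_i\,v^{\bv u}\D^{\bv w}&\equiv(\alpha+A\bv u-A\bv w)_i\,v^{\bv u}\D^{\bv w},
\label{weight}\\
\D^{\bv u}&\equiv\D^{\bv w}\quad\mbox{if }A\bv u=A\bv w.\label{box}
\end{align}
The first two follow from $\D_j\theta_j=(\theta_j+1)\D_j$,
$\theta_jv_j=v_j(\theta_j+1)$ and $Z_i-\alpha_i\in I$. The third holds because
$\D^{\bv u}-\D^{\bv w}$ is a monomial in the $\D_j$ times
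$\Box_{\bv u-\bv w}$.

\begin{lemma}\label{injective}
Let $H_A(\alpha)$ be non-resonant and let $J\supseteq I$ be a left ideal of
$W$. Then left multiplication by each $\D_i$ is injective on $W/J$.
Consequently, if $P\in W$ and $\D^{\bv n}P\in J$, then $P\in J$.
\end{lemma}

{\bf Proof}.
Suppose $\D_i$ is not injective. Among the non-zero $m\in W/J$ with $\D_im=0$
choose one for which the set $S=\{j\mid \D_jm\ne0\}$ is smallest. If $j\in S$,
then $\D_jm$ is non-zero and is killed by every $\D_k$ that kills $m$. By
minimality it has the same set $S$. Repeating this we obtain
\begin{equation}\label{alive}
\D^{\bv u}m\ne0\quad\mbox{for every $\bv u$ with support in $S$.}
\end{equation}

Let $f\in{\cal F}$ and put $Z_f=f(Z_1,\ldots,Z_r)=\sum_jf(\bv a_j)v_j\D_j$. By
\eqref{weight}, the space $W/J$ is spanned by eigenvectors of $Z_f$ with
eigenvalues in $f(\alpha)+\Z$. By non-resonance these eigenvalues are
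non-zero, so $Z_fm\ne0$. Hence $f(\bv a_j)>0$ for some $j\in S$.

Thus $\bv c=\sum_{j\in S}\bv a_j$ satisfies $f(\bv c)>0$ for all
$f\in{\cal F}$. For a large integer $k$ the lattice point $k\bv c-\bv a_i$
therefore lies in $C(A)$, so it is a non-negative rational combination of
$\bv a_1,\ldots,\bv a_N$. Clearing denominators gives a relation
$A\bv u=A\bv w$ in which $\bv u$ has support in $S$ and $w_i>0$.

Put $B=\D^{\bv u}-\D^{\bv w}$. Since $\D^{\bv w}m=0$, we have
$B^tm=\D^{t\bv u}m$, and by \eqref{alive} this is non-zero for all $t\ge1$.
On the other hand $B\in I$ by \eqref{box}, so $BP\equiv BP-PB$ for every
$P\in W$. As $B$ has constant coefficients, $BP-PB$ is zero or has lower total
degree in $v_1,\ldots,v_N$ than $P$. Hence $B^tm=0$ for large $t$, a
contradiction.
\qed

\section{Non-resonant systems}\label{proofs}
Number the columns of $A$ so that $\bv a_1,\ldots,\bv a_r$ are linearly
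independent.
\medskip

{\bf Proof} of Theorem \ref{weyl}.
We begin by showing that $J$ contains an operator
\begin{equation}\label{form}
p(\theta)\,\D^{\bv s}\quad\mbox{with}\quad
0\ne p\in\C[\theta_{r+1},\ldots,\theta_N].
\end{equation}
By \eqref{weight} the $Z_i$ are simultaneously diagonalisable on $W/I$, so the
non-zero invariant subspace $J/I$ contains a common eigenvector. In other
words, some $P\in J\setminus I$ is a linear combination of monomials
$v^{\bv u}\D^{\bv w}$ which all have the same value of $A\bv w-A\bv u$. Choose
$\bv n$ with $\bv n\ge\bv u$ coordinatewise for each of these monomials. By
\eqref{shift} and the identity $\D_j^kv_j^k=(\theta_j+1)\cdots(\theta_j+k)$,
each
$$\D^{\bv n}v^{\bv u}\D^{\bv w}
=\D^{\bv n-\bv u}\,(\D^{\bv u}v^{\bv u})\,\D^{\bv w}$$
has the form $q(\theta)\,\D^{\bv n-\bv u+\bv w}$ with $q$ a polynomial. The
exponents $\bv n-\bv u+\bv w$ all have the same image under $A$. If $\bv s$ is
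one of them, then \eqref{box} gives
$$\D^{\bv n}P\equiv p(\theta)\,\D^{\bv s}$$
for some polynomial $p$. By \eqref{weight} this congruence remains true when
$p$ is changed modulo the $r$ linear polynomials $Z_i-(\alpha-A\bv s)_i$ in
$\C[\theta]$. Since $\bv a_1,\ldots,\bv a_r$ are independent, we can use these
to eliminate $\theta_1,\ldots,\theta_r$ from $p$. Lemma \ref{injective},
applied to the ideal $I$, shows that $\D^{\bv n}P\notin I$. So $p\ne0$ and we
have found an operator \eqref{form} in $J$.

Now take an operator \eqref{form} in $J$ with $p$ of least total degree.
Suppose that some $\theta_j$ with $j>r$ occurs in $p$. For some integer $d>0$
the vector $d\bv a_j$ is an integer combination of $\bv a_1,\ldots,\bv a_r$.
Sorting the terms by sign, we write this relation as $A\bv u=A\bv w$, where
$u_j=d$ is the only non-zero coordinate of $\bv u$ or $\bv w$ with index
greater than $r$. Let $\bv e_j$ be the $j$-th unit vector. By \eqref{shift}
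and \eqref{box},
\begin{align*}
(\D^{\bv u}-\D^{\bv w})\,p(\theta)\,\D^{\bv s}
&=p(\theta+d\bv e_j)\,\D^{\bv u+\bv s}-p(\theta)\,\D^{\bv w+\bv s}\\
&\equiv\bigl(p(\theta+d\bv e_j)-p(\theta)\bigr)\,\D^{\bv u+\bv s}.
\end{align*}
The last operator lies in $J$. Because $\theta_j$ occurs in $p$, the
difference $p(\theta+d\bv e_j)-p(\theta)$ is non-zero, and it has lower degree
than $p$. This contradicts the choice of $p$. Hence $p$ is a non-zero constant
and $\D^{\bv s}\in J$. Lemma \ref{injective}, applied to $J$, gives $1\in J$.
\qed
\medskip

{\bf Proof} of Theorem \ref{main}.
A non-zero submodule of $K[\D]/{\cal H}_A(\alpha)$ has the form
${\cal J}/{\cal H}_A(\alpha)$, where the left ideal ${\cal J}$ contains an
operator $P\notin{\cal H}_A(\alpha)$. After multiplying $P$ on the left by a
common denominator of its coefficients we may assume $P\in W$. Then
${\cal J}\cap W$ strictly contains $I$, so it contains $1$ by Theorem
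\ref{weyl}. Therefore ${\cal J}=K[\D]$.
\qed

\end{document}
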